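# Decomposition of division algebras over function fields of surfaces over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the function field of a surface over a finite field. By a theorem of Lieblich, the index of a Brauer class over $K$ divides the square of its period. We prove that a class of period $n$, with $4\nmid n$, is the sum of a cyclic class of degree dividing $n$ and a class of index dividing $n$. Thus every central division algebra of prime period over $K$ is a tensor product of at most two algebras of prime degree. We also determine the odd pairs (period, index) that occur for indecomposable division algebras over $K$.

## 1. Introduction

For a field $F$ and an integer $n\geq 1$, we write $\mathrm{Br}(F)[n]$ for the $n$-torsion of the Brauer group. The *period* of a class is its order, and its *index* is the degree of the division algebra representing it. A character $\chi\in H^1(F,\mathbb Z/n)$ and an element $f\in F^*$ define a class $(\chi,f)\in \mathrm{Br}(F)[n]$, called *cyclic of degree dividing $n$*. This class is split by $F(f^{1/n})$. It vanishes if $f$ is a norm from the extension defined by $\chi$. A central division algebra is *indecomposable* if it is not a tensor product of two central algebras of degree greater than $1$. For a finite field $\kappa$, we identify $H^1(\kappa,\mathbb Z/n)$ with $\mathbb Z/n$ by evaluation at Frobenius.

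Throughout, $k$ is a finite field of characteristic $p$, and a bar denotes base change to an algebraic closure $\bar k$. Let $S$ be a smooth, projective, geometrically integral surface over $k$, with function field $K$. For $n$ prime to $p$, we use the following terminology.

- (i) For a closed point $P$ of $S$ or of $\bar S$, the field $K_P$ is the fraction field of the completed local ring at $P$.
- (ii) A class $\beta\in\mathrm{Br}(K)[n]$ is *unramified outside* a divisor $D$ if it comes from $\mathrm{Br}(S\setminus D)$. If $D$ has simple normal crossings (snc), its singular points are called *nodes*.
- (iii) A node $P$ of $\bar D$ is *cold* for $\beta$ if $\beta$ has order $n$ in $\mathrm{Br}(K_P)$. For prime $n$, this is Saltman's terminology [S2].

For each odd prime $l$, there are fields carrying indecomposable algebras of period $l$ and index $l^2$ [T]. Function fields of $p$-adic curves carry none when $l\ne p$, by work of Suresh [Su] and of Brussel and Tengan [BT]. Brussel, McKinnie and Tengan [BMT1], [BMT2] went on to find all the pairs (period, index), prime to $p$, of indecomposable algebras over those fields. In that setting, an extension that kills the ramification of a class splits the class.

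This last property fails for surfaces over finite fields. For these, Lieblich [L4] proved by geometric methods that the index divides the square of the period. We show that this bound comes from a decomposition of the class.

**Theorem 1.1.** *Let $K$ be the function field of a surface over a finite field, and let $n$ be a positive integer not divisible by $4$. Every $\alpha\in\mathrm{Br}(K)[n]$ can be written*
$$\alpha=(\psi,f)+\beta,\qquad \psi\in H^1(K,\mathbb Z/n),\quad f\in K^*,\quad \operatorname{ind}\beta\mid n.$$

**Corollary 1.2.** *Let $K$ be as above.*

- *(i) A central division $K$-algebra of period $n$ and index $n^2$, with $4\nmid n$, is a tensor product of two algebras of degree $n$, one of which is cyclic.*
- *(ii) For every prime $l$, a central division $K$-algebra of period $l$ either has degree $l$ or is a tensor product of two algebras of degree $l$.*
- *(iii) Let $l$ be an odd prime and let $a,b\geq1$. There is an indecomposable central division $K$-algebra of period $l^a$ and index $l^b$ if and only if $a\le b\le 2a-1$.*

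**Remark 1.3.** No roots of unity are required, and $p$ may divide $n$. Division algebras of degree $2$, $3$ or $5$ are cyclic (see [BV] for degree $5$). For these three primes, every class of period $l$ over $K$ is therefore a sum of two cyclic classes of degree dividing $l$. The general bound for $C_3$-fields containing $\mu_l$ is $l^2-1$ [M]. We do not prove that $\beta$ is cyclic in general, and our method does not treat periods divisible by $4$ in odd characteristic.

The essential case is that of a power of an odd prime $l\neq p$. In Section 2 we subtract a cyclic class from $\alpha$, so that the difference has a simple form at every node and its ramification curves are connected by cold nodes. Such a class has index $n$. Section 3 deduces the results above from this criterion, which is proved in Section 4.

## 2. Adjusting the ramification by a cyclic class

Let $n\ge2$ be prime to $p$, and let $\beta\in\mathrm{Br}(K)[n]$ be unramified outside an snc divisor $D$. We consider two conditions.

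- **(R1)** At each node $P$ of $D$, there are equations $x,y\in\widehat{\mathcal O}_{S,P}$ of the two branches and an integer $c$ prime to $n$ such that $K_P((xy^c)^{1/n})$ splits $\beta$.
- **(R2)** The graph whose vertices are the irreducible components of $\bar D$, and whose edges are the cold nodes, is connected and has at least one edge.

**Proposition 2.1.** *Let $n>1$ be a power of an odd prime $l\neq p$, and let $\alpha\in \mathrm{Br}(K)[n]$. After blowing up $S$, there exist $\psi\in H^1(K,\mathbb Z/n)$, $f\in K^*$ and an snc divisor $D$ such that $\beta=\alpha-(\psi,f)$ is unramified outside $D$ and satisfies (R1) and (R2).*

The use of a cyclic class to correct the nodes goes back to [Su] and [BT]. Condition (R2) is the extra property needed over a finite field. We begin with a local computation of the kind made in [S2].

**Lemma 2.2.** *Let $\kappa$ be a finite field, let $n$ be odd and invertible in $\kappa$, and let $L=\operatorname{Frac}\kappa[[x,y]]$. Put $m=|\mu_n(\kappa)|$. A class $\gamma\in\mathrm{Br}(L)[n]$ that is unramified outside $xy=0$ has the form*
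$$\gamma=(\chi_1,x)+(\chi_2,y)+(\omega,y),$$
*where $\chi_1,\chi_2\in H^1(\kappa,\mathbb Z/n)$ and $\omega$ is a character of $\operatorname{Gal}(L(x^{1/m})/L)$. If $\gamma$ is unramified outside $x=0$, one can take $\chi_2=\omega=0$. If $\chi_1$ and $\chi_2$ both generate $\mathbb Z/n$, then $L((xy^c)^{1/n})$ splits $\gamma$ for some $c$ prime to $n$.*

*Proof.* The residue of $\gamma$ along $y=0$ is a tame character of $\kappa((x))$, hence of the form $\chi_2+\omega$. The class $\gamma-(\chi_2+\omega,y)$ is unramified outside $x=0$. By purity, its residue along $x=0$ is an element $\chi_1$ of $H^1(\kappa[[y]],\mathbb Z/n)=H^1(\kappa,\mathbb Z/n)$. Since $\mathrm{Br}(\kappa[[x,y]])=0$, the first two assertions follow.

For the last one, write $\chi_2=c\chi_1$ and choose $c'$ with $cc'\equiv1 \pmod n$. As $m$ is odd, $x$ is the norm of $x^{1/m}$, so $(\omega,x)=0$. Hence $\gamma=(\chi_1+c'\omega,\,xy^c)$. ∎

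**Lemma 2.3.** *Let $n$ be prime to $p$. Let $\Sigma$ be a finite set of closed points of $\mathbb A^1_k$, and let $e_a\in\mathbb Z/n$ for $a\in\Sigma$. There exist a closed point $\lambda\in\mathbb A^1_k\setminus\Sigma$ and a character $\psi_0\in H^1(\mathbb P^1_k\setminus\{\lambda\},\mathbb Z/n)$, with ramification index $n$ at $\lambda$, such that $\psi_0(\infty)=0$ and $\psi_0(a)=e_a$ for all $a\in\Sigma$.*

*Proof.* Put $k'=k(\mu_n)$ and $q=|k'|$, and identify $\mu_n$ with $\mathbb Z/n$ over $k'$. For $h\in k'[t]$, let $(h)$ be its Kummer character, and set $\psi_0=\operatorname{Cor}_{k'(t)/k(t)}(h)$.

Corestriction between finite fields preserves the value at Frobenius. So if $h$ is a unit above $a$, then $\psi_0(a)=\sum_{a'\mid a}(h)(a')$. The conditions on $\Sigma$ therefore hold for all $h$ in a suitable invertible congruence class.

By the prime number theorem in arithmetic progressions, this class contains at least a positive constant times $q^d/d$ monic irreducible polynomials of large degree $d$. Only $O(q^{d/2})$ of them are fixed by a nontrivial element of $\operatorname{Gal}(k'/k)$. Choose one with pairwise distinct conjugates and with $n\mid d$. It is an $n$-th power at infinity, so $\psi_0(\infty)=0$. The character $\psi_0$ ramifies only at the point $\lambda$ below $h=0$. At $h=0$ exactly one conjugate of $(h)$ ramifies, so the ramification index is $n$. ∎

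We use Poonen's Bertini theorem [P, Theorem 1.3] in the following form. Fix a very ample divisor $A$ on $S$, finitely many smooth curves and finitely many closed points. For all large $d$, there is a section of $\mathcal O(dA)$ with prescribed $1$-jets at these points whose zero scheme, away from them, is smooth and transverse to the given curves.

*Proof of Proposition 2.1.*

*Choice of $f$.* After blowing up, $\alpha$ is unramified outside an snc divisor $D_1$. Choose a very ample divisor $A$ congruent to $-D_1$ modulo $n\operatorname{Pic}S$. For some $d\equiv1\pmod n$, there is a smooth $G\in|dA|$ such that $D_0=D_1+G$ is snc. Since $D_0$ is divisible by $n$ in $\operatorname{Pic}S$, there is $f\in K^*$ with
$$\operatorname{div}(f)\equiv D_0 \pmod n.$$

At each node $P$ of $D_0$, choose equations $x,y$ of the branches such that $f/xy$ is an $n$-th power. Lemma 2.2, applied to $\alpha$, gives elements $\chi_{1,P},\chi_{2,P}\in\mathbb Z/n$. Write $\deg P=l^{j_P}d_P$ with $l\nmid d_P$. Since $l\ge3$, we can choose $\epsilon_P\in\{0,1,2\}$ such that
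$$d_P\epsilon_P\not\equiv\chi_{1,P}\quad\text{and}\quad d_P\epsilon_P\not\equiv\chi_{2,P}\pmod l. \tag{1}$$

*Choice of a pencil.* For each $j$ among the $j_P$, choose two distinct closed points $a_{j,1},a_{j,2}$ of $\mathbb A^1_k$ of degree $l^j$, and put $a_{j,0}=\infty$. We construct a map $t:S\dashrightarrow\mathbb P^1$, defined along $D_0$, with $t(P)=a_{j_P,\epsilon_P}$ at every node.

Choose a section $h_1$ of a positive power of $\mathcal O(A)$ that vanishes on no component of $D_0$, and that vanishes at a node $P$ exactly when $\epsilon_P=0$. For large $e$, Bertini's theorem gives a section $h_0$ of the same degree as $h_1^e$ with the following properties:

- it does not vanish at any point of $D_0\cap\{h_1=0\}$;
- the function $t=h_0/h_1^e$ takes the required value at each node with $\epsilon_P\neq0$;
- its zero scheme is smooth and transverse to each component of $D_0$.

At a node where the required value is $0$, the last property is obtained by prescribing the linear part $x+y$.

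Resolve the base locus of $t$ by blowing up points away from $D_0$. The class $\alpha$ is still unramified outside $D_0$, and we still have $\operatorname{div}(f)\equiv D_0 \pmod n$. All but finitely many geometric fibres of $t$ are smooth, connected, transverse to $\bar D_0$ and disjoint from its nodes. They meet every component of $\bar D_0$, because the members of the original pencil are ample.

*Choice of $\psi$.* Apply Lemma 2.3 to a set $\Sigma$ containing the points $a_{j,1},a_{j,2}$ and the points of $\mathbb A^1$ below the finitely many fibres just excluded. We require $\psi_0(a_{j,\epsilon})=\epsilon$. Put
$$\psi=t^*\psi_0,\qquad \Phi=t^{-1}(\lambda),\qquad D=D_0+\Phi,\qquad\beta=\alpha-(\psi,f).$$
The divisor $D$ is snc and $\beta$ is unramified outside it. There are two kinds of nodes.

1. *$P$ is a node of $D_0$.* Then $\psi$ is unramified at $P$, with value $d_P\epsilon_P$. Subtracting $(\psi,f)=(\psi,xy)$ replaces $\chi_{i,P}$ by $\chi_{i,P}-d_P\epsilon_P$. By (1), both elements generate $\mathbb Z/n$, and Lemma 2.2 gives (R1).

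2. *$P$ lies on $D_0\cap\Phi$.* Choose an equation $x$ of $D_0$ with $f/x$ an $n$-th power. By Lemma 2.2, $\alpha=(\chi,x)$ over $K_P$, with $\chi$ unramified. The character $\theta=\chi-\psi$ ramifies only along $\Phi$, with index $n$. It therefore defines the extension $K_P(y^{1/n})$ for some equation $y$ of $\Phi$. Since $n$ is odd, $(\theta,y)=0$, and so $\beta=(\theta,x)=(\theta,xy)$. This gives (R1). The residue of $\beta$ along $x=0$ still has order $n$ over $\bar k((y))$, so the geometric points above $P$ are cold.

Every component of $\bar\Phi$ meets every component of $\bar D_0$. Hence (R2) holds. ∎

## 3. Proof of Theorem 1.1

A sum of cyclic classes of pairwise coprime degrees is cyclic. By primary decomposition, we may therefore assume that $n>1$ is a power of a prime $l$. We distinguish three cases.

1. *$l$ is odd and $l\neq p$.* Proposition 2.1 gives $\alpha=(\psi,f)+\beta$, where $\beta$ satisfies (R1) and (R2). By Theorem 4.1 below, $\operatorname{ind}\beta=n$.

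2. *$l=p$.* Let $x,y$ be a $p$-basis of $K$. The field $K^{1/n}=K(x^{1/n},y^{1/n})$ splits $\alpha$. By Albert's theorem on purely inseparable splitting fields [A, Chapter VII], $\alpha=(\psi_1,x)+(\psi_2,y)$ with $\psi_i\in H^1(K,\mathbb Z/n)$.

3. *$n=2$ and $p\ne2$.* The index of $\alpha$ divides $4$ by [L4, Theorem 1.1]. An algebra of degree $4$ and period $2$ is a tensor product of two quaternion algebras [A, Chapter XI].

This proves the theorem. ∎

*Proof of Corollary 1.2.* Brauer equivalent algebras of the same degree are isomorphic. Theorem 1.1 therefore gives (i), (ii) and the necessity of the inequalities in (iii).

For the converse in (iii), we use a construction like those of [BMT1], together with Saltman's criterion for indecomposability [S1]. Put $c=b-a+1$, so that $1\le c\le a$. Choose a smooth geometrically integral curve $C\subset S$ and a uniformizer $s\in K$ along $C$. Choose a unit $u$ along $C$ whose restriction is a finite separable map $C\to\mathbb P^1$.

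By Weil's estimates, there are closed points $w_1,w_2$ of $C$ of distinct degrees, both of $l$-adic valuation $c-1$, at which this map is étale with trivial residue extension. Let $\gamma\in\mathrm{Br}(k(u))$ have invariants $1/l^a$ and $-1/l^a$ at their images, and $0$ elsewhere. Let $\chi$ be a character of $\operatorname{Gal}(\bar k/k)$ of order $l^c$, and put
$$\alpha=\gamma_K+(\chi,s).$$

The constant extension defined by $\chi$ has local degree $l$ at $w_i$ and at $u(w_i)$. The one defined by $l\chi$ has local degree $1$ there. Since period equals index over global fields, $\operatorname{ind}\alpha$ divides $l^c\,l^{a-1}=l^b$.

Over the completion of $K$ along $C$, the class $\alpha$ has period $l^a$. The Nakayama–Witt formula holds there: for unramified $\gamma'$ and $\chi'$,
$$\operatorname{ind}(\gamma'+(\chi',s))=\operatorname{ord}(\chi')\cdot\operatorname{ind}(\gamma'_{k(C)(\chi')}).$$
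It gives local index $l^b$ for $\alpha$ and $l^{b-1}$ for $l\alpha$. So over $K$ the class $\alpha$ has period $l^a$ and index $l^b$, and $\operatorname{ind}(l\alpha)\ge l^{b-1}$.

Multiplication by $l$ strictly lowers the index of a nonzero $l$-primary class. A nontrivial decomposition of the division algebra of $\alpha$ would thus force $\operatorname{ind}(l\alpha)\le l^{b-2}$. This algebra is therefore indecomposable. ∎

## 4. The index of a class whose ramification is connected by cold nodes

**Theorem 4.1.** *Let $n\ge2$ be prime to $p$. Let $\beta\in\mathrm{Br}(K)[n]$ be unramified outside an snc divisor $D$ and satisfy (R1) and (R2). Then $\operatorname{ind}\beta=n$.*

We follow Lieblich's method [L1], [L3], [L4], which builds on arguments of O'Grady and de Jong. One finds a Galois-stable component in a moduli space of twisted sheaves and applies the Lang–Weil estimates. For ramified classes of prime period $n$, this is done in rank $n^2$ in [L4]. To work in rank $n$, we use (R1) to fix the fibres at the nodes and (R2) to compute a monodromy group.

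Let $\mathcal S\to S$ be the stack obtained by taking $n$-th roots of the components of $D$, and let $\mathcal D$ be the reduced preimage of $D$. The root construction multiplies residues by $n$. By purity, $\beta$ therefore comes from $H^2(\mathcal S,\mu_n)$ (compare [L2, Proposition 3.2.1]). Fix a corresponding $\mu_n$-gerbe $\mathcal X\to\mathcal S$. It is a smooth, proper, tame Deligne–Mumford stack. For its coarse moduli map $\pi:\mathcal X\to S$, the functor $\pi_*$ is exact.

A coherent sheaf, or a representation of a stabilizer, is *twisted* if the central $\mu_n$ acts by its standard character. A twisted vector bundle of rank $r$ exists on $\mathcal X_{k'}$ if and only if the index of $\beta$ over $k'(S)$ divides $r$. At the generic point this is standard [L1, §3.1], and one extends to the surface by taking a reflexive hull.

We need the stabilizers of $\bar{\mathcal X}$. Let $D^\circ$ be the smooth locus of $\bar D$. The stabilizer at a point of $D^\circ$ is a central extension of $\mu_n$ by $\mu_n$, hence abelian. Its $n$ twisted characters form a $\mathbb Z/n$-torsor, on which $1$ acts by tensoring with the fibre of $\mathcal O(\mathcal D)$. As the point varies, we obtain an étale $\mathbb Z/n$-torsor $\widetilde D\to D^\circ$.

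Over the completed local ring at a node, $\bar{\mathcal X}$ is $[\operatorname{Spec}\bar k[[\xi,\eta]]/G]$. Here $\xi^n=x$, $\eta^n=y$, and $G$ is a central extension
$$1\to\mu_n\to G\to\mu_n\times\mu_n\to1.$$
Let $G_1,G_2$ be the preimages of the two factors, which are the stabilizers along the two branches. Let $Z$ be the centre of $G$, and let $\nu$ be the order of the commutator pairing.

The irreducible twisted representations of $G$ have dimension $\nu$ and are classified by their central characters. We denote them by $\tau_{ab}$, where $a$ and $b$ are twisted characters of $Z\cap G_1$ and $Z\cap G_2$. The restriction of $\tau_{ab}$ to $G_1$ is the sum of the $\nu$ characters extending $a$, and similarly for $G_2$ and $b$.

**Lemma 4.2.**

- *(i) At a cold node, the local monodromy of $\widetilde D$ on either branch generates $\mathbb Z/n$.*
- *(ii) Let $V$ be a twisted bundle of rank $r$ on $\bar{\mathcal X}$. At every point of $D^\circ$, each twisted character occurs in $V$ with multiplicity $r/n$. The same holds for $G_1$ and $G_2$ at every node.*

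*Proof.* The representation $\tau_{ab}$ defines a local twisted bundle of rank $\nu$. At a cold node this forces $\nu=n$. Along $\xi=0$, the local monodromy is the conjugation action of $G/G_1$ on the twisted characters of $G_1$. This action is simply transitive when $\nu=n$, which proves (i).

By (R2) and (i), $\widetilde D$ is connected over each component of $D^\circ$. Multiplicities are locally constant on $\widetilde D$, and they are constant along each branch at a node. This proves (ii). ∎

Fix a very ample divisor $H$ on $S$. Call a curve $C\subset\bar S$ *admissible* if it is smooth, connected, transverse to $\bar D$ and disjoint from the nodes. Its preimage $\mathcal C$ in $\bar{\mathcal X}$ is then smooth. By Tsen's theorem, $\mathcal C$ carries twisted line bundles, and every nonzero twisted bundle on $\mathcal C$ has a line bundle quotient.

**Lemma 4.3.** *Let $A,B$ be twisted bundles on $\bar{\mathcal X}$ such that the representation $A_P$ embeds in $B_P$ at every node $P$. For $m\gg0$, let $\phi:A(-mH)\to B$ be general.*

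- *(i) If $\operatorname{rk}B=\operatorname{rk}A+n$, then $\phi$ is injective on every fibre.*
- *(ii) If $\operatorname{rk}A=\operatorname{rk}B=n$ and $\det A\simeq\det B$, then $\phi$ is injective, and its cokernel is a twisted line bundle on the preimage of an admissible curve $C\in|nmH|$.*

*Proof.* For $m\gg0$, the global sections of $\pi_*\mathcal Hom(A,B)(mH)$ generate its $1$-jets at every point of $\bar S$. Since $\pi_*$ is exact, they also give every equivariant map between fibres. So a general $\phi$ is injective at the nodes.

(i) At a point outside $\bar D$, non-injectivity has codimension $n+1>2$. At a point of $D^\circ$, Lemma 4.2 shows that $\phi$ consists of $n$ blocks of size $(r+1)\times r$, where $r=\operatorname{rk}A/n$. Non-injectivity then has codimension $2>\dim D^\circ$.

(ii) The determinant of $\phi$ defines a divisor $C\in|nmH|$ missing the nodes. For a given point outside $\bar D$, the condition that it be a singular point of $C$ has codimension at least $3$.

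Along $D^\circ$, the restriction of $\phi$ is étale locally diagonal, with entries $\phi_1,\dots,\phi_n$ whose $1$-jets are independent. A multiple zero of $\prod\phi_j$ at a given point is a condition of codimension $2$.

So a general $C$ is smooth and transverse to $\bar D$, and it is connected because it is ample. As $\mathcal C$ is smooth, $\det\phi$ vanishes to order one at each of its points. Hence $\phi$ has corank one there, and its cokernel is invertible on $\mathcal C$. ∎

Let $\sigma\in\operatorname{Gal}(\bar k/k)$ be the Frobenius.

**Proposition 4.4.** *There are a twisted bundle $V$ of rank $n$ on $\bar{\mathcal X}$ and a line bundle $\mathcal E$ on $\mathcal S$ such that $\det V\simeq\bar{\mathcal E}$, and such that $V$ and $\sigma^*V$ have isomorphic fibre representations at every node.*

*Proof.* We first choose the representations. At a node $P$ of $D$, take $x,y,c$ as in (R1), and put $N=\{(u,v)\in\mu_n^2: uv^c=1\}$. The stack $[\operatorname{Spec}k(P)[[\xi,\eta]]/N]$ is regular and is finite étale of degree $n$ over the local root stack. Its function field $K_P(\xi\eta^c)$ splits $\beta$. The gerbe therefore carries a twisted line bundle over this cover.

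The direct image of this line bundle is a twisted bundle of rank $n$ on $\mathcal X\times_S\operatorname{Spec}\widehat{\mathcal O}_{S,P}$. Its geometric fibres give representations $\rho_P$ at the nodes of $\bar D$, compatible with the Galois action. Each $\rho_P$ is induced from a character of the preimage of $N$. Since $N$ is a complement to each factor of $\mu_n^2$, the restriction of $\rho_P$ to $G_i$ contains each twisted character once.

Next we realize these representations globally. Period equals index over $\bar k(S)$ ([dJ], [L1, Theorem 4.2.2.3]), so there is a twisted bundle $V^0$ of rank $n$ on $\bar{\mathcal X}$. At a node, write
$$[\rho_P]-[V^0_P]=\sum c_{ab}[\tau_{ab}].$$
By Lemma 4.2, this class restricts to zero on $G_1$ and on $G_2$. So all row and column sums of the matrix $(c_{ab})$ vanish.

Let $s_1,s_2$ be the characters of $G$ on $\xi,\eta$. Tensoring with $s_1$ permutes the rows cyclically, and tensoring with $s_2$ does the same to the columns. Our class is therefore an integral combination of the classes $(1-s_1)(1-s_2)[\tau_{ab}]$. By the Koszul resolution, each of these is the class of the derived fibre of the skyscraper sheaf $\tau_{ab}$ at $P$. This sheaf has zero derived fibre at the other nodes.

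Every twisted coherent sheaf has a finite resolution by twisted bundles. Indeed, the twists of $V^0$ by the components of $\bar{\mathcal D}$ contain, at each point, every irreducible twisted representation. Their further twists by $-mH$ thus generate all twisted coherent sheaves, and $\bar{\mathcal X}$ is smooth.

Resolving the skyscraper sheaves, we obtain twisted bundles $A,B$ of equal rank with
$$\rho_P\oplus A_P\simeq V^0_P\oplus B_P$$
at all nodes. By Lemma 4.3(i), the cokernel $V^1$ of a general map $A(-mH)\to V^0\oplus B$ is a bundle of rank $n$ with fibres $\rho_P$.

It remains to adjust the determinant. Write
$$\det V^1=\mathcal O\Big(\sum a_i\mathcal D_i\Big)\otimes L,\qquad 0\le a_i<n,\quad L\in\operatorname{Pic}\bar S,$$
where the $\mathcal D_i$ are the components of $\bar{\mathcal D}$. By Lemma 4.2, the integer $a_i$ is determined by the product of all the twisted characters along $\mathcal D_i$. Conjugate components thus have the same coefficient, so $\mathcal O(\sum a_i\mathcal D_i)$ comes from a line bundle $\mathcal E$ on $\mathcal S$.

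Choose an admissible curve $C\in|L(nmH)|$, with $m$ large, and a line bundle quotient $\mathcal L$ of $V^1|_{\mathcal C}$. The bundle $V=\ker(V^1\to\mathcal L)(mH)$ has determinant $\bar{\mathcal E}$ and fibres $\rho_P$. ∎

Let $U\subset|nmH|$ be the open set of admissible curves, with $m\gg0$. For a twisted line bundle $\mathcal L$ on $\mathcal C$, the power $\mathcal L^{\otimes n^2}$ descends to $C$. We put $\deg\mathcal L=n^{-2}\deg\mathcal L^{\otimes n^2}$. Let $\mathcal P$ be the stack of pairs $(C,\mathcal L)$ with $C\in U$. It is smooth and surjective over $U$, because line bundles on a tame stacky curve are unobstructed. Let $\mathcal P_d$ be the open and closed substack where the degree is $d\in\mathbb Q$.

**Proposition 4.5.** *Every nonempty $\mathcal P_d$ is irreducible.*

*Proof.* Let $T\to U$ be the finite étale cover with fibres
$$T_C=\prod_{z\in C\cap \bar D}\widetilde D_z.$$
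Each $T_C$ is a torsor under $\Lambda=(\mathbb Z/n)^{C\cap\bar D}$, whose standard basis we denote by $(e_z)$. Taking the characters of the fibres of $\mathcal L$ defines a smooth morphism $\mathcal P\to T$.

Twisting $\mathcal L$ by the reduced point of $\mathcal C$ above $z$ adds $e_z$ to its image in $T_C$ and adds $1/n$ to its degree. Two bundles with the same image differ by a line bundle from $C$. So $\mathcal P\to T$ is surjective, and the degree induces a locally constant function $\delta:T\to\mathbb Q/\mathbb Z$ satisfying
$$\delta\Big(\tau+\sum v_ze_z\Big)=\delta(\tau)+\frac1n\sum v_z. \tag{2}$$

The stack $\mathcal P_d$ maps smoothly onto $T_d=\delta^{-1}(d)$. The fibres are connected, being torsors under the degree zero Picard stack of $C$. By (2), the fibre of $T_d$ over $C$ is a single orbit of the subgroup $\Lambda_0\subset\Lambda$ of vectors with sum zero. It suffices to show that the monodromy group of $T\to U$ contains the translations by $\Lambda_0$.

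Let $P\in D_i\cap D_j$ be a cold node. Choose a general member $C_0$ of $|nmH|$ through $P$. It is transverse to every component of $\bar D$ and misses the other nodes. Consider an arc $\operatorname{Spec}\bar k[[s]]\to|nmH|$ centred at $C_0$ and transverse to the hyperplane of curves through $P$.

Along this arc, all intersection points with $\bar D$ are rational over $\bar k((s))$. Exactly two of them, $z\in D_i$ and $z'\in D_j$, specialize to a node. Each has a local coordinate of valuation one on its branch. By Lemma 4.2(i), a generator of tame inertia acts on the fibre of $T$ as translation by $ue_z+u'e_{z'}$, where $u$ and $u'$ are units modulo $n$. Monodromy preserves $\delta$, so (2) gives $u'=-u$. The monodromy group therefore contains the translation by $e_z-e_{z'}$.

The variety of triples $(C,z,z')$, with $C\in U$, $z\in C\cap D_i$ and $z'\in C\cap D_j$, is open in a projective bundle over $(D_i\cap D^\circ)\times(D_j\cap D^\circ)$. It is irreducible, so monodromy acts transitively on such pairs $(z,z')$. By conjugation, we obtain the translation by $e_z-e_{z'}$ for every such pair. As $P$ runs through the cold nodes, these vectors generate $\Lambda_0$, by (R2). ∎

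*Proof of Theorem 4.1.* The existence of a cold node shows that $n$ divides the index of $\beta$, even after any extension of $k$. It remains to find a twisted sheaf of rank $n$ over an extension of $k$ of degree prime to $n$.

*Step 1: the moduli stack.* Take $V$ and $\mathcal E$ from Proposition 4.4, and put $W=\sigma^*V$. Let $\mathcal M$ be the stack over $k$ of torsion-free twisted sheaves $E$ of rank $n$, equipped with an isomorphism $\det E\simeq\mathcal E$, such that the trace-free part $\operatorname{Ext}^2(E,E)_0$ vanishes. We call such sheaves *unobstructed*.

We use the following standard facts about smooth proper tame stacks. Coherent sheaves form an algebraic stack, locally of finite type. In rank prime to $p$, the obstructions to deforming a sheaf with fixed determinant lie in $\operatorname{Ext}^2(E,E)_0$. By Serre duality, this space is dual to $\operatorname{Hom}(E,E\otimes\omega_{\mathcal X})_0$. See [N, Theorem 2.22] and [L3, §§3.2, 3.4]; the proofs of these facts in [L3] do not use its assumption that the stacky points are isolated.

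So $\mathcal M$ is smooth. The endomorphisms of a geometric point $E$ embed in a division algebra, since the rank of $E$ equals the index. They are therefore scalars, and $\mathcal M$ is a $\mu_n$-gerbe over a smooth algebraic space.

*Step 2: modifications.* A *modification of $V$ of length $N$* is the kernel of a map from $V$ onto rank one quotients of its fibres at $N$ distinct points outside $\bar D$. These sheaves form an irreducible family, and they all have determinant $\bar{\mathcal E}$.

Let $V'$ be such a modification. A trace-free map $V'\to V'\otimes\omega_{\mathcal X}$ extends to an element of the finite-dimensional space $\operatorname{Hom}(V,V\otimes\omega_{\mathcal X})_0$ that preserves the $N$ chosen hyperplanes. A nonzero element of this space is not generically scalar, because $p\nmid n$. So it does not preserve a general hyperplane at a general point. Imposing hyperplanes one at a time, we find an integer $r$ such that a general modification of length $r$ is unobstructed. It remains so after any further modifications at other points.

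For $N\ge r$, let $\mathcal Z_N(V)$ be the connected component of $\bar{\mathcal M}$ containing the unobstructed modifications of $V$ of length $N$. Define $\mathcal Z_N(W)$ in the same way, so that $\mathcal Z_N(W)=\sigma^*\mathcal Z_N(V)$. We shall prove that these two components coincide for large $N$.

*Step 3: comparison of degrees.* Put $E_0=V(-mH)$ with $m\gg0$. Lemma 4.3(ii) gives exact sequences
$$0\to E_0\to V\to\mathcal L\to0,\qquad 0\to E_0\to W\to\mathcal L'\to0,$$
with $(C,\mathcal L)$ and $(C',\mathcal L')$ in $\mathcal P$. We claim that $\deg\mathcal L=\deg\mathcal L'$.

Let $B$ be the direct sum of the finitely many Galois conjugates of $V$. Since $\sigma^*B\simeq B$, the bundles $B^\vee\otimes V$ and $B^\vee\otimes W$ have the same Euler characteristic. Hence so do $B^\vee\otimes\mathcal L$ and $B^\vee\otimes\mathcal L'$. Now consider the locally constant function on $\mathcal P$ given by
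$$(C'',\mathcal L'')\longmapsto\chi(B^\vee\otimes\mathcal L'')-\operatorname{rk}(B)\deg\mathcal L''.$$
Twisting $\mathcal L''$ by a point outside $\bar D$ increases both terms by $\operatorname{rk}B$. Twisting by a reduced point above $\bar D$ increases both by $\operatorname{rk}(B)/n$, by Lemma 4.2(ii). Any two twisted line bundles on the same curve differ by a divisor, so the function depends only on the curve. As $U$ is connected, it is constant. This proves the claim. Write $d$ for the common degree.

*Step 4: an irreducible family.* Choose reduced divisors $Y\subset C\setminus\bar D$ and $Y'\subset C'\setminus\bar D$ of the same large degree $N$. Let $V'\subset V$ and $W'\subset W$ be the preimages of $\mathcal L(-Y)$ and $\mathcal L'(-Y')$. They are modifications of length $N$. Each is an extension of a point of $\mathcal P_{d-N}$ by $E_0$.

For any $(C'',\mathcal L'')\in\mathcal P_{d-N}$, we have $\mathcal Hom(\mathcal L'',E_0)=0$ and
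$$\operatorname{Ext}^1(\mathcal L'',E_0)=H^0\big(\mathcal C'',\,\mathcal L''^{\vee}\otimes E_0(C'')\big).$$
Consider the open substack of $\mathcal P_{d-N}$ on which the corresponding $H^1$ vanishes. For large $N$ it contains both of our points, and it is irreducible by Proposition 4.5. By cohomology and base change, the extension spaces form a vector bundle over it, and this bundle carries a universal extension. All these extensions have determinant isomorphic to $\bar{\mathcal E}$. Passing to the $\mathbb G_m$-torsor of such isomorphisms, we obtain an irreducible flat family with fixed determinant that contains $V'$ and $W'$.

Now modify each member of this family in all possible ways at $r$ distinct points outside $C''\cup\bar D$, where it agrees with $E_0$. The resulting family is again irreducible. By Step 2, it contains an unobstructed modification of $V$ and one of $W$, both of length $N+r$. Its open part lying in $\bar{\mathcal M}$ is connected. Therefore
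$$\mathcal Z_{N+r}(V)=\mathcal Z_{N+r}(W)=\sigma^*\mathcal Z_{N+r}(V).$$

*Step 5: rational points.* This component descends to a smooth, geometrically irreducible open substack of $\mathcal M$. Its coarse space contains a dense open variety. By the Lang–Weil estimates, this variety has a point over every finite extension $k'/k$ of sufficiently large degree. Since $H^2(k',\mu_n)=0$, the point lifts to a twisted sheaf of rank $n$ on $\mathcal X_{k'}$.

It follows that $\operatorname{ind}\beta$ divides $n[k':k]$. We may take $[k':k]$ prime to $n$. The index has the same prime factors as the period, so $\operatorname{ind}\beta=n$. ∎
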